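\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\bulk}{\mathsf{bulk}}
\newcommand{\GCV}{\mathsf{GCV}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\as}{\xrightarrow{a.s.}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ja}{\mathcal{J}_a}
\newcommand{\Jc}{\mathcal{J}_c}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Risk and Cross-Validation Formulas\\
for Right-Rotationally Invariant Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

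\begin{document}
\maketitle

\begin{abstract}
Tuning ridge regression requires an estimate of the out-of-sample risk that is
accurate for all candidate penalties at once. For right-rotationally invariant
designs, which allow dependent and heavy-tailed samples, Luo, Li and Sur found
the almost sure asymptotics of the risk and of generalized cross-validation, and
from these built the consistent criterion ROTI-GCV. We give a short,
self-contained proof of their theorems. The rotated signal and the noise together
form one martingale difference sequence, and every error of interest is a
quadratic form in it. A single moment bound, proved from the inequalities of
Jensen and H\"older, then handles all of them. The argument also gives the rate
$n^{-1/2}$, frees the risk formulas from any assumption on the training spectrum,
and removes the Gaussian noise assumption from the aligned version of the method.
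\end{abstract}

\section{INTRODUCTION}

When the samples are i.i.d.\ and the dimension is proportional to their number,
the risk of ridge regression is known precisely \citep{dw,hmrt}, and generalized
cross-validation (GCV) estimates it uniformly in the penalty \citep{patil}. Recent
work on ordinary GCV treats misspecified models \citep{shinkyu} and rates of
convergence \citep{sd}. Dependence between samples can make GCV inconsistent.
\citet{azp} derive a correction for correlated Gaussian data, and \citet{lls},
henceforth LLS, derive one for right-rotationally invariant designs. The
correction of LLS rests on their formulas for GCV and for the risk, which are the
subject of this paper.

The only proof of these formulas that we know is the original one. It splits each
error into a signal term, a cross term and a noise term, and uses a different tool
for each. The signal term needs a Hanson--Wright inequality on the sphere, obtained
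from spherical isoperimetry, a comparison of means with medians, and a theorem of
\citet{adamczak}. The cross term needs a Gaussian tail bound. The noise term needs
a strong law for quadratic forms, quoted from \citet{dw}. Uniformity in the
penalty comes from a grid argument, and the analysis is carried out separately for
GCV, for the risk, and for the risk with an aligned signal.

Our proof needs neither this splitting nor these tools. The coordinates of a
uniform point on a sphere are dependent, but they are martingale differences, and
they remain so when the noise is appended to them. Their squares are conditional
expectations of independent variables. These two facts suffice to bound the moments
of any quadratic form in the combined vector. The formulas of LLS are exactly the
means of such forms. Since the derivative in the penalty is again such a form, the
same bound gives uniformity. The whole proof of the two main formulas, including
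the martingale inequality it uses, is in Appendices~\ref{app:tools}
and~\ref{app:main}.

The formulas and estimators are those of LLS, and our ingredients are classical.
The martingale inequality and its proof by differentiation are due to
\citet{pinelis} and \citet{rio}. For independent coordinates, the moment bound goes
back to \citet{whittle}, and we follow the martingale decomposition of
\citet[Lemma~2.7]{bs}; \citet{il} apply such bounds to ridge regression with the
same exponent as ours. Comparing the sphere with a Gaussian by Jensen's inequality
is folklore; see \citet{linlu} for a recent use. Closest in outlook are
\citet{de16,de17}, who use symmetry of the design to turn a fixed signal into a
random one, and control families of quadratic forms in sub-Gaussian variables by
the Hanson--Wright inequality and chaining. Our contribution is the reduction of
the theory of LLS to one elementary estimate, and the stronger conclusions that
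result.

\section{PRELIMINARIES AND SETUP}

\subsection{Right-rotationally invariant designs}

\begin{definition}
A random $X\in\R^{n\times p}$ is \emph{right-rotationally invariant} if it has a
singular value decomposition $X=Q^\top DO$ in which $O$ is a Haar orthogonal
$p\times p$ matrix independent of $(Q,D)$.
\end{definition}

Let $d_1\ge d_2\ge\cdots$ be the singular values, with $d_i=0$ for $i>\min(n,p)$.
Vectors are likewise padded with zeros when an index exceeds their length. For
$\lambda>0$ put
\[
 v=\frac1n\sum_{i=1}^n\frac1{d_i^2+\lambda},\qquad
 v'=\frac1n\sum_{i=1}^n\frac1{(d_i^2+\lambda)^2}.
\]
These are $v_D(-\lambda)$ and $v_D'(-\lambda)$ in the notation of LLS. We write
$|\cdot|$ for the Euclidean norm and $\|\cdot\|_k$ for the $L^k$ norm of a random
variable.

\subsection{Problem Setup}

The responses are $y=X\beta+\epsilon$, and the ridge estimator is
$\hat\beta_\lambda=(X^\top X+\lambda I)^{-1}X^\top y$. Given a test design
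$\wt X=\wt Q^\top\wt D\wt O\in\R^{n'\times p}$, the risk and the training error are
\[
 R(\lambda)=\frac1{n'}\E\bigl[\,|\wt X(\hat\beta_\lambda-\beta)|^2\bigm|\mathcal T\,\bigr],
 \qquad
 T(\lambda)=\frac1n|y-X\hat\beta_\lambda|^2,
\]
where $\mathcal T=(Q,D,O,\beta,\epsilon)$. All objects depend on $n$. The
assumptions are those of LLS, with the same labels.
\begin{enumerate}[label=A\arabic*.,itemsep=0pt]
\item $X$ is right-rotationally invariant, and $|\beta|=r\sqrt n$.
\item $\limsup d_1<d_*$ almost surely, for a constant $d_*$.
\item The ratio $\gamma=p/n$ has a limit in $(0,\infty)$.
\item The $\epsilon_i$ are independent of each other and of $(Q,D,O)$, with mean
$0$, variance $\sigma^2$, and $\sup_{n,i}\E|\epsilon_i|^{4+\eta}<\infty$ for some
$\eta>0$.
\item $\E\,\Tr(\wt D^\top\wt D)=n'p/n$.
\item $\beta$ is deterministic, or independent of $(Q,D,O,\epsilon)$.
\item $\wt X$ is right-rotationally invariant and independent of $\mathcal T$.
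\end{enumerate}

Fix $\Lambda=[\lambda_-,\lambda_+]\subset(0,\infty)$ and $q=2+\eta/2$. Constants
$C$ may depend on $\Lambda$, $r$, $\eta$, the moment bound in A4, the range of
$\gamma$ and, in Section~\ref{sec:aligned}, $|\alpha|$. They do not depend on $n$
or on the law of $(Q,D)$. We write $Z_n=O_q(n^{-1/2})$ if $\|Z_n\|_q\le Cn^{-1/2}$.
Since $q>2$, this makes $\E\sum_n|Z_n|^q$ finite. So, whatever the dependence
between different $n$,
\begin{equation}\label{eq:as}
 Z_n=O_q(n^{-1/2})\quad\Longrightarrow\quad Z_n\as0 .
\end{equation}

\begin{remark}
LLS leave the uniformity in A4 implicit; their theorems fail without it.
Appendix~\ref{app:misc} shows this. It also checks that one may replace $\gamma$
by its limit, or condition the risk on $(X,y)$ alone.
\end{remark}

\section{GENERALIZED CROSS-VALIDATION}\label{sec:gcv}

The criterion of \citet{ghw} is
$\GCV_n(\lambda)=T(\lambda)/(1-\Tr(S_\lambda)/n)^2$, where
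$S_\lambda=X(X^\top X+\lambda I)^{-1}X^\top$. The following statements contain
Theorems~1 and~2 of LLS.

\begin{theorem}\label{thm:gcv}
Under A1--A4 and A6,
\[
 \sup_{\lambda\in\Lambda}\left|\GCV_n(\lambda)
 -\frac{r^2(v-\lambda v')+\sigma^2\gamma v'}{\gamma v^2}\right|\as0 .
\]
\end{theorem}

\begin{theorem}\label{thm:risk}
Assume A1 and A3--A7, and let
\[
 \mathsf R_\lambda(r^2,\sigma^2)
 =r^2\left(\frac{\lambda^2v'}{\gamma}+\frac{\gamma-1}{\gamma}\right)
 +\sigma^2(v-\lambda v').
\]
Then $\sup_{\lambda\in\Lambda}|R(\lambda)-\mathsf R_\lambda(r^2,\sigma^2)|$ is
$O_q(n^{-1/2})$. In particular, it tends to $0$ almost surely.
\end{theorem}

Both theorems come from Proposition~\ref{prop:main} in the appendix. In the
singular bases of $X$, the risk and the training error each take the form
\begin{equation}\label{eq:F}
 F(\lambda)=\frac1n\sum_{i=1}^{\max(n,p)}
 \bigl(f_i(\lambda)(O\beta)_i+h_i(\lambda)(Q\epsilon)_i\bigr)^2 ,
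\end{equation}
with coefficients that are bounded no matter what the singular values are. The
proposition says that any such $F$ is uniformly close to its mean given $(Q,D)$.

\begin{remark}
Dropping A2 matters for examples that LLS themselves simulate. Suppose the columns
of $X$ are i.i.d.\ $\mathsf N(0,\Sigma/n)$ with
$\Sigma=(1-\tau)I+\tau\mathbf 1\mathbf 1^\top$ and $\tau\in(0,1)$. Then
$d_1^2\ge|X^\top\mathbf 1|^2/n$, which is at least $\tau$ times a $\chi^2_p$
variable. This equicorrelated design violates A2, but Theorem~\ref{thm:risk}
covers it.
\end{remark}

\subsection{A Modified GCV}

ROTI-GCV estimates $r^2$ and $\sigma^2$ from the training error and substitutes the
estimates into $\mathsf R_\lambda$. Define
\begin{equation}\label{eq:ab}
 a(\lambda)=\frac1p\sum_{i=1}^p\frac{\lambda^2d_i^2}{(d_i^2+\lambda)^2}
 =\frac{\lambda^2}{\gamma}(v-\lambda v'),\qquad
 b(\lambda)=\frac1n\sum_{i=1}^n\frac{\lambda^2}{(d_i^2+\lambda)^2}=\lambda^2v'.
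\end{equation}

\begin{lemma}\label{lem:train}
Under A1, A3, A4 and A6,
$\ \sup_{\lambda\in\Lambda}|T(\lambda)-r^2a(\lambda)-\sigma^2b(\lambda)|=O_q(n^{-1/2})$.
\end{lemma}

Fix $0<\lambda_1<\dots<\lambda_L$, and let $a_\ell,b_\ell,t_\ell$ be the values of
$a,b,T$ at $\lambda_\ell$. The estimators of LLS are\footnote{Their Algorithm~1
prints $t_\ell$ without the factor $1/n$ that appears in their estimating
equation.}
\begin{equation}\label{eq:est}
 \hat\sigma^2=\frac1{|x|^2}\sum_{\ell=1}^L x_\ell
 \left(\frac{t_\ell}{a_\ell}-\frac{t_1}{a_1}\right),\qquad
 x_\ell=\frac{b_\ell}{a_\ell}-\frac{b_1}{a_1},
\end{equation}
and $\hat r^2$, given by the same expression with $a$ and $b$ exchanged. Their
nondegeneracy condition, which keeps the denominators away from zero, implies
\begin{equation}\label{eq:nd}
 \liminf_{n\to\infty}\delta>0\ \text{ almost surely},\qquad
 \delta=\max_\ell|a_1b_\ell-a_\ell b_1| .
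\end{equation}

\begin{corollary}\label{cor:roti}
Under A1, A3--A7 and \eqref{eq:nd}, we have $\hat r^2\as r^2$,
$\hat\sigma^2\as\sigma^2$ and
\[
 \sup_{\lambda\in\Lambda}|\mathsf R_\lambda(\hat r^2,\hat\sigma^2)-R(\lambda)|\as0 .
\]
\end{corollary}

\section{GCV UNDER SIGNAL-PC ALIGNMENT}\label{sec:aligned}

LLS also allow the signal to be large along a few principal components (PCs) of
$X$, and allow the test design to share a few of these. Let $o_i^\top$ and
$\tilde o_i^\top$ be the rows of $O$ and $\wt O$, and let
$\mathfrak d_i^2=\E(\wt D^\top\wt D)_{ii}$. The following replace A6 and A7.
\begin{enumerate}[label=A\arabic*.,start=8,itemsep=0pt]
\item $\beta=\beta'+\sqrt n\sum_{i\in\Ja}\alpha_io_i$, where $\beta'$ takes the
place of $\beta$ in A1 and A6. We set $\alpha_i=0$ for $i\notin\Ja$.
\item $(\wt Q,\wt D)$ is independent of $(\mathcal T,\wt O)$. Given $\mathcal T$,
the matrix $\wt O$ is Haar conditioned on $\tilde o_i=o_i$ for $i\in\Jc$.
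\item The finite sets $\Ja,\Jc$ and the numbers $\alpha_i$ do not depend on $n$.
\item $\limsup\max_i\mathfrak d_i^2<\infty$.
\end{enumerate}
Let $\mathfrak d_\bulk^2$ be the average of $\mathfrak d_i^2$ over
$i\in\{1,\dots,p\}\setminus\Jc$. Put $w_i=\mathfrak d_i^2$ for $i\in\Jc$ and
$w_i=\mathfrak d_\bulk^2$ otherwise.

\begin{theorem}\label{thm:aligned}
Assume A1, A3--A5 and A8--A10, and let
\[
 \mathcal R(\lambda)=\frac1{n'}\sum_{i=1}^p w_i\,
 \frac{\lambda^2(r^2/\gamma+n\alpha_i^2)+\sigma^2d_i^2}{(d_i^2+\lambda)^2}.
\]
Then
\[
 \Bigl\|\sup_{\lambda\in\Lambda}|R(\lambda)-\mathcal R(\lambda)|\Bigr\|_q
 \le\frac{C}{\sqrt n}\cdot\frac n{n'}\max_iw_i .
\]
If A11 also holds, then
$(n'/n)\sup_{\lambda\in\Lambda}|R(\lambda)-\mathcal R(\lambda)|\as0$.
\end{theorem}

\begin{remark}
For $n'=n$, the last assertion is Theorem~3 of LLS. Their formula has $1/n$ in
place of $1/n'$. For other test sizes it needs the normalization given here; see
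Appendix~\ref{app:misc}.
\end{remark}

\subsection{Estimating $r^2$, $\sigma^2$, and $\alpha_i$}

In singular coordinates, the procedure aROTI-GCV of LLS is as follows. For
$i\in\Ja$, set $\hat\alpha_i=(Qy)_i/(\sqrt n\,d_i)$. Keep the rows of $(QX,Qy)$
indexed by $\mathcal S=\{i:d_i>0\}\setminus\Ja$. Ridge regression on these rows
has training error
\[
 T_{\mathcal S}(\lambda)=\frac1n\sum_{i\in\mathcal S}
 \left(\frac{\lambda(Qy)_i}{d_i^2+\lambda}\right)^2,
\]
where we still normalize by the original $n$. Restrict the sums in \eqref{eq:ab} to
$\mathcal S$ to get $a_{\mathcal S},b_{\mathcal S}$, and apply \eqref{eq:est} to
$(a_{\mathcal S},b_{\mathcal S},T_{\mathcal S})$ to get $\tilde r^2,\tilde\sigma^2$.
As in LLS, suppose that strongly consistent estimates of $\mathfrak d_\bulk^2$ and
of $\mathfrak d_i^2$, $i\in\Jc$, are available. Let $\hat{\mathcal R}$ be
$\mathcal R$ with all these estimates substituted.

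\begin{corollary}\label{cor:aroti}
Assume A1, A3--A5 and A8--A11, with $n/n'$ bounded. Suppose that
$a_{\mathcal S},b_{\mathcal S}$ satisfy \eqref{eq:nd}, and that $\liminf d_i>0$
almost surely for each $i\in\Ja$. Then $\tilde r^2$, $\tilde\sigma^2$ and
$\hat\alpha$ are strongly consistent, and
$\sup_{\lambda\in\Lambda}|\hat{\mathcal R}(\lambda)-R(\lambda)|\as0$.
\end{corollary}

The two spectral conditions control the denominators of the estimators and are left
implicit by LLS. They prove the result for Gaussian noise (their Lemma~4 and
Corollary~5) and suggest in a footnote that this restriction is removable.
Corollary~\ref{cor:aroti} confirms it.

\section{DISCUSSION AND CONCLUSION}

\textbf{Takeaways:} Rotational invariance of the training design is used once, to
make $O\beta$ (or $O\beta'$) uniform on a sphere. After that the singular values
are fixed numbers, and each formula is a second-moment computation. One estimate
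controls the fluctuations in all three theorems.

\textbf{Limitations:} The bounds give polynomial tails, as one expects with
$4+\eta$ noise moments, and the constants grow as $\lambda_-\to0$. The argument
uses the linearity of ridge regression in $y$, so it does not reach penalties such
as the lasso.

\appendix
\section{Deferred Proofs}

\subsection{Useful Results}\label{app:tools}

\begin{lemma}[Pinelis; Rio]\label{lem:mart}
For real $k\ge2$ and martingale differences $V_1,\dots,V_N\in L^k$,
\[
 \Bigl\|\sum_iV_i\Bigr\|_k^2\le(k-1)\sum_i\|V_i\|_k^2 .
\]
\end{lemma}

\begin{proof}
By induction it suffices to show $\|U+V\|_k^2\le\|U\|_k^2+(k-1)\|V\|_k^2$ when
$\E[V\mid U]=0$. We may assume $\|U\|_k>0$. Let $m(t)=\E|U+tV|^k$, which is $C^2$ by
dominated convergence. Jensen's inequality gives $m(t)\ge m(0)>0$ for all real $t$,
so $\phi=m^{2/k}$ is $C^2$ and $\phi'(0)=0$. By concavity of $s\mapsto s^{2/k}$ and
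then H\"older's inequality,
\[
 \phi''\le\tfrac2k\,m^{2/k-1}m''
 =2(k-1)\,m^{2/k-1}\,\E\bigl[|U+tV|^{k-2}V^2\bigr]\le2(k-1)\|V\|_k^2 .
\]
Hence $\phi(1)\le\phi(0)+(k-1)\|V\|_k^2$.
\end{proof}

\begin{lemma}[Quadratic forms in signal and noise]\label{lem:quad}
Let $\epsilon$ be as in A4, and let $u$ be independent of $\epsilon$ and uniform on
the sphere of radius $r\sqrt n$ in $\R^p$. Then $\xi=(u,\epsilon)\in\R^{p+n}$ has
mean zero and covariance $\diag(\frac{r^2}{\gamma}I_p,\sigma^2I_n)$. For a
deterministic vector $\mu$ and a deterministic symmetric matrix $A$, the variable
\[
 Z(A)=(\mu+\xi)^\top A(\mu+\xi)-\E\bigl[(\mu+\xi)^\top A(\mu+\xi)\bigr]
\]
satisfies $\|Z(A)\|_q\le C(\|A\|_F+|A\mu|)$.
\end{lemma}

\begin{proof}
Take $\rho\ge0$ independent of $\xi$ with $p\rho^2\sim\chi^2_p$, and put
$g=(\rho u,\epsilon)$. Since $\rho u\sim\mathsf N(0,\frac{r^2}{\gamma}I_p)$ and
$2q=4+\eta$, the $g_i$ are independent and $\|g_i\|_{2q}\le C$. We have
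\[
 \E[\xi_i\mid\xi_1,\dots,\xi_{i-1}]=0
 \qquad\text{and}\qquad
 \xi_i^2=\E[g_i^2\mid\xi].
\]
The first identity holds for $i\le p$ because flipping the sign of $u_i$ preserves
the law of $u$, and for $i>p$ by independence. The second holds because
$\E\rho^2=1$. Together they give the mean and covariance. The second also gives
$\|\xi_i\|_{2q}\le C$ by Jensen's inequality, so by Lemma~\ref{lem:mart},
\begin{equation}\label{eq:lin}
 \|c^\top\xi\|_{2q}\le C|c|\qquad\text{for every deterministic vector }c .
\end{equation}
Now write
\[
 Z(A)=\E\Bigl[\sum_iA_{ii}(g_i^2-\E g_i^2)\Bigm|\xi\Bigr]+2\sum_i\xi_iY_i,
 \qquad Y_i=(A\mu)_i+\sum_{j<i}A_{ij}\xi_j .
\]
Each of the two sums over $i$ is a sum of martingale differences, and conditional
expectation contracts $L^q$. Lemma~\ref{lem:mart}, H\"older's inequality and
\eqref{eq:lin} therefore give
\[
 \|Z(A)\|_q^2\le C\sum_iA_{ii}^2+C\sum_i\|\xi_i\|_{2q}^2\|Y_i\|_{2q}^2
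 \le C\bigl(\|A\|_F^2+|A\mu|^2\bigr).\qedhere
\]
\end{proof}

In the next statement, the setting of Section~\ref{sec:gcv} is the case $\alpha=0$,
$\beta'=\beta$. A dot denotes $d/d\lambda$.

\begin{proposition}\label{prop:main}
Assume A1, A3, A4 and A8. Let $f_i,h_i$ be $C^1$ functions on $\Lambda$, determined
by $D$, with $|f_i|,|h_i|,|\dot f_i|,|\dot h_i|\le B$ for a deterministic $B$. Let
$F$ be as in \eqref{eq:F}, and let
\[
 \bar F=\sum_{i=1}^p\Bigl(\frac{r^2}{p}+\alpha_i^2\Bigr)f_i^2
 +\frac{\sigma^2}{n}\sum_{i=1}^nh_i^2 .
\]
Then $\bigl\|\sup_\Lambda|F-\bar F|\bigr\|_q\le CB^2/\sqrt n$.
\end{proposition}

\begin{proof}
Condition on $(Q,D,\beta')$; the bound will not depend on their values. Then
$\xi=(O\beta',\epsilon)$ is as in Lemma~\ref{lem:quad}, and
$(O\beta,\epsilon)=\mu+\xi$ with $\mu=(\sqrt n\,\alpha,0)$. The mean and covariance
of $\xi$ give $\E F=\bar F$. Thus $n(F-\bar F)(\lambda)=Z(A_\lambda)$, where
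\[
 A_\lambda=M_\lambda^\top M_\lambda,\qquad
 M_\lambda=\bigl[\,\diag(f_i(\lambda))\quad\diag(h_i(\lambda))\,Q\,\bigr],
\]
and the two rectangular diagonal matrices have $p$ and $n$ columns. Since $Z$ is
linear in $A$,
\[
 \sup_{\lambda\in\Lambda}|Z(A_\lambda)|
 \le|Z(A_{\lambda_-})|+\int_\Lambda|Z(\dot A_\lambda)|\,d\lambda .
\]
Each matrix $A$ on the right has $\|A\|_\op\le CB^2$, so
$\|A\|_F+|A\mu|\le CB^2\sqrt n$. Take $L^q$ norms, move the norm inside the integral
by Minkowski's inequality, apply Lemma~\ref{lem:quad}, and divide by $n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:risk}, Lemma~\ref{lem:train} and
Theorem~\ref{thm:gcv}}\label{app:main}

Only three coefficient functions occur. For every $d\ge0$,
\[
 \frac{\lambda}{d^2+\lambda}\le1,\qquad
 \frac{d}{d^2+\lambda}\le\frac1{2\sqrt\lambda},\qquad
 \frac{\lambda d}{d^2+\lambda}\le\frac{\sqrt\lambda}{2},
\]
and each of these functions $f$ satisfies $|\dot f|\le f/\lambda$.
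Proposition~\ref{prop:main} therefore applies to them with $B$ depending only on
$\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
The matrix $\E[\wt X^\top\wt X]$ is invariant under orthogonal conjugation, so by A5
it equals $(n'/n)I$. Hence $R(\lambda)=|\beta-\hat\beta_\lambda|^2/n$. From
$\beta-\hat\beta_\lambda=(X^\top X+\lambda I)^{-1}(\lambda\beta-X^\top\epsilon)$ we
get
\begin{equation}\label{eq:err}
 \bigl(O(\beta-\hat\beta_\lambda)\bigr)_i
 =\frac{\lambda}{d_i^2+\lambda}(O\beta)_i-\frac{d_i}{d_i^2+\lambda}(Q\epsilon)_i .
\end{equation}
So $R$ has the form \eqref{eq:F}, with
\[
 \bar F=\frac{r^2}{p}\sum_{i=1}^p\frac{\lambda^2}{(d_i^2+\lambda)^2}
 +\frac{\sigma^2}{n}\sum_{i=1}^n\frac{d_i^2}{(d_i^2+\lambda)^2}
 =r^2\,\frac{n\lambda^2v'+p-n}{p}+\sigma^2(v-\lambda v')
 =\mathsf R_\lambda(r^2,\sigma^2).
\]
Apply Proposition~\ref{prop:main} and \eqref{eq:as}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:train}]
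From $y-X\hat\beta_\lambda=\lambda(XX^\top+\lambda I)^{-1}y$ we get
\begin{equation}\label{eq:res}
 \bigl(Q(y-X\hat\beta_\lambda)\bigr)_i
 =\frac{\lambda d_i}{d_i^2+\lambda}(O\beta)_i+\frac{\lambda}{d_i^2+\lambda}(Q\epsilon)_i .
\end{equation}
So $T$ has the form \eqref{eq:F}, with $\bar F=r^2a+\sigma^2b$. Apply
Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcv}]
We have $1-\Tr(S_\lambda)/n=\lambda v$. By A2, almost surely for all large $n$, this
is at least $\lambda_-/(d_*^2+\lambda_-)$ throughout $\Lambda$. The difference in the
theorem equals $(T-r^2a-\sigma^2b)/(\lambda v)^2$, so Lemma~\ref{lem:train} and
\eqref{eq:as} finish the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:roti}}

Let $e_\ell=t_\ell-r^2a_\ell-\sigma^2b_\ell$ and $e=\max_\ell|e_\ell|$.
Lemma~\ref{lem:train}, on an interval containing the $\lambda_\ell$, gives $e\as0$.
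When $\delta>0$, the functions $a$ and $b$ are positive and nondecreasing, so
$|x|\ge\delta/(a_1a_L)$. Substitute
\[
 \frac{t_\ell}{a_\ell}-\frac{t_1}{a_1}
 =\sigma^2x_\ell+\frac{e_\ell}{a_\ell}-\frac{e_1}{a_1}
\]
into \eqref{eq:est}. By Cauchy--Schwarz, and then by symmetry in $a$ and $b$,
\begin{equation}\label{eq:stab}
 |\hat\sigma^2-\sigma^2|\le\frac{2\sqrt L\,e}{a_1|x|}\le\frac{2\sqrt L\,a_Le}{\delta},
 \qquad
 |\hat r^2-r^2|\le\frac{2\sqrt L\,b_Le}{\delta}.
\end{equation}
Since $a_L\le\lambda_L/4$ and $b_L\le1$, both errors tend to $0$ almost surely. The
coefficients of $r^2$ and $\sigma^2$ in $\mathsf R_\lambda$ lie in $[0,1]$ and
$[0,1/(4\lambda_-)]$, so Theorem~\ref{thm:risk} gives the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:aligned}}

Given $\mathcal T$, each $\tilde o_i$ with $i\notin\Jc$ is uniform on the unit sphere
of $\operatorname{span}\{o_j:j\notin\Jc\}$, so
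$\E[\tilde o_i\tilde o_i^\top\mid\mathcal T]=(p-|\Jc|)^{-1}\sum_{j\notin\Jc}o_jo_j^\top$.
Therefore
\[
 \E[\wt X^\top\wt X\mid\mathcal T]=\sum_{i=1}^pw_io_io_i^\top,
 \qquad
 R(\lambda)=\frac1{n'}\sum_{i=1}^pw_i\bigl(O(\beta-\hat\beta_\lambda)\bigr)_i^2 .
\]
This has the form \eqref{eq:F}, with the coefficients in \eqref{eq:err} multiplied by
$(nw_i/n')^{1/2}$. Here $\bar F=\mathcal R$ and $B^2\le C(n/n')\max_iw_i$. Apply
Proposition~\ref{prop:main} and \eqref{eq:as}. \qed

\subsection{Proof of Corollary~\ref{cor:aroti}}

The function $T_{\mathcal S}$ has the form \eqref{eq:F}, with the coefficients in
\eqref{eq:res} set to zero outside $\mathcal S$. As $\alpha$ vanishes on $\mathcal S$,
we have $\bar F=r^2a_{\mathcal S}+\sigma^2b_{\mathcal S}$. The derivation of
\eqref{eq:stab} is unchanged, so Proposition~\ref{prop:main} gives
$\tilde r^2\as r^2$ and $\tilde\sigma^2\as\sigma^2$. Next,
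\[
 \hat\alpha_i-\alpha_i=\frac{(O\beta')_i}{\sqrt n}+\frac1{d_i}\cdot\frac{(Q\epsilon)_i}{\sqrt n}.
\]
By \eqref{eq:lin}, applied given $(Q,D,\beta')$, both $(O\beta')_i/\sqrt n$ and
$(Q\epsilon)_i/\sqrt n$ are $O_q(n^{-1/2})$. Hence $\hat\alpha_i\as\alpha_i$.
Finally, $\mathcal R(\lambda)$ is a polynomial of degree at most three in a fixed
number of bounded parameters, with coefficients bounded uniformly in $n$, $D$ and
$\lambda\in\Lambda$. So $\sup_\Lambda|\hat{\mathcal R}-\mathcal R|\as0$, and
Theorem~\ref{thm:aligned} completes the proof. \qed

\section{Miscellaneous Details}\label{app:misc}

These remarks compare our statements with those of LLS. The proofs do not use them.

\paragraph{Uniform noise moments.}
Let $\epsilon_i$ take each of the values $\pm\sigma i$ with probability $1/(2i^2)$,
and be $0$ otherwise. Each $\epsilon_i$ is bounded and has variance $\sigma^2$, yet
almost surely only finitely many are nonzero. With $p=n$, $D=I$ and $r=0$, we get
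$R(\lambda)=|\epsilon|^2/(n(1+\lambda)^2)\to0$, whereas
$\mathsf R_\lambda=\sigma^2/(1+\lambda)^2$. So finiteness of each moment separately
would not suffice in A4.

\paragraph{The aspect ratio.}
LLS write $\gamma$ both for $p/n$ and for its limit. The expressions
$\mathsf R_\lambda$, $r^2a+\sigma^2b$ and, under A11, $(n'/n)\mathcal R$ are affine
in $1/\gamma$ with uniformly bounded coefficients. The almost sure limits in
Theorems~\ref{thm:gcv}--\ref{thm:aligned} therefore hold under either reading.

\paragraph{Conditioning.}
If the risk is conditioned on $(X,y)$ alone, it becomes $\E[R(\lambda)\mid X,y]$.
Since $\mathsf R_\lambda$ and $\mathcal R$ are functions of $X$, conditional Jensen
transfers the $L^q$ bounds of Theorems~\ref{thm:risk} and~\ref{thm:aligned} to this
version.

\paragraph{The test sample size.}
When $\Ja=\Jc=\emptyset$, A5 gives $w_i=n'/n$, and our $\mathcal R$ reduces to
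$\mathsf R_\lambda$, as Theorem~\ref{thm:risk} requires. With the prefactor $1/n$ it
would reduce to $(n'/n)\mathsf R_\lambda$. Under A11, the two normalizations give the
same almost sure statement whenever $n'/n\to1$.

\end{document}
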